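# A short proof of the Beers–Leygonie theorem on the fiber of persistent homology for trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beers and Leygonie showed that, on a tree with a branch point, the space of continuous functions with a given generic barcode has one path component for each merge tree with that barcode, and that each component is homotopy equivalent to a constrained configuration space. We give a short, self-contained proof. Once a point is marked in each local minimum, having a given merge tree amounts to two min–max equations, and the homotopies can be written explicitly. Connectedness follows from an induction that deletes sibling leaves. Our description of the components holds for every finite barcode, generic or not.

## 1. The theorem

Throughout, $X$ is the geometric realization of a finite tree with at least one edge, and $C(X)$ is the space of continuous real functions on $X$ with the supremum norm. A *branch point* of $X$ is a vertex of degree at least 3. One exists unless $X$ is an interval. We write $[p,q]$ for the arc from $p$ to $q$.

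The *merge tree* $\mathrm{MT}(f)$ of $f\in C(X)$ is the quotient of $\mathrm{epi}(f)=\{(p,t):f(p)\le t\}$ that identifies $(p,t)$ with $(q,t)$ when $p$ and $q$ lie in the same component of $\{f\le t\}$. The class $\langle p,t\rangle$ has height $t$.

A *finite merge tree* $T$ (called cellular in [2]) is a finite rooted tree with a ray attached at the root. It carries a continuous height function $h$ that increases strictly towards the root, and then strictly to infinity along the ray. Isomorphisms are height-preserving homeomorphisms. The *nodes* of $T$ are its leaves, numbered $1,\dots,n$, and its merge points. We write $u\preceq v$ if $u=v$ or $u$ is a descendant of $v$. For $x\in X^n$ and a node $v$, the hull

$$H_v=H_v(x)=\bigcup_{i,j\preceq v}[x_i,x_j]$$

is compact and connected. Put

$$F_T=\{f\in C(X):\mathrm{MT}(f)\cong T\},$$

$$\mathrm{Conf}(X,T)=\{x\in X^n: H_u\cap H_v=\emptyset\text{ for all incomparable nodes }u,v\}.$$

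The *barcode* $\mathrm{PH}(f)$ is the multiset of intervals in the interval decomposition of $t\mapsto H_0(\{f\le t\})$, with field coefficients. Subsets of $X$ have no higher homology. The points of $\mathrm{MT}(f)$ at height $t$ form a basis of $H_0(\{f\le t\})$, and the structure maps move them upward. The same recipe defines the barcode of a merge tree, so every $f\in F_T$ has the barcode of $T$.

**Theorem.** *Let $T$ be a finite merge tree and $D$ a finite barcode.*

**(A)** *If the leaves of $T$ have distinct heights, then $F_T$ is homotopy equivalent to $\mathrm{Conf}(X,T)$.*

**(B)** *The spaces $F_T$ and $\mathrm{Conf}(X,T)$ are nonempty. They are path-connected if $X$ has a branch point.*

**(C)** *Up to isomorphism, finitely many finite merge trees have barcode $D$, and $\mathrm{PH}^{-1}(D)$ is the topological disjoint union of their spaces $F_T$. If $X$ has a branch point, these spaces are both its components and its path components. If the bars of $D$ have distinct left endpoints, then (A) applies to each of them.*

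### Previous results

Curry [4] studied the fiber for functions on an interval. Mischaikow and Weibel [8] treated discrete star-shaped trees and barcodes with two bars.

The best previous result for arbitrary trees is due to Beers and Leygonie [2]. They state (A) and (B) for binary $T$ with distinct leaf heights (Theorems 17 and 22). They deduce (C) for *generic* $D$, meaning that all endpoints are distinct. Theirs is the only proof I know. All numbering and comparisons here refer to the March 2023 arXiv version of [2]. I have not seen the later published version.

Their numerical formula follows from (C) and Curry's count of merge trees [4, Theorem 4.8]. That count says that if $D$ is generic, its bars have the form $[b,d)$, and its single unbounded bar contains the others, then the number of merge trees with barcode $D$ is

$$\prod_{I\in D\text{ bounded}}\#\{J\in D:J\supsetneq I\}.$$

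Their results for one and two bars come from the cases $n=1,2$ of (A), where $\mathrm{Conf}(X,T)$ is $X$ or the ordinary configuration space of two points.

### What is new

The main contribution is a simpler proof of each part.

| Part | In [2] | Here |
|---|---|---|
| (A) | Three homotopy equivalences, through two spaces of closed subsets that record minima and saddles | One explicit map in each direction, with no saddles or intermediate spaces |
| (B) | Seven lemmas that gather the points on an edge and reorder them using chiral merge trees | One induction that reduces to unconstrained configurations |
| (C) | The interleaving distance, its stability theorem, and a theorem on optimal labellings | The sets $F_T$ are closed and finite in number |

In addition, (B) and the description of the components in (C) need no genericity, and (A) does not need $T$ to be binary.

The proof occupies Sections 2–6 and uses only elementary topology. Citations in those sections give credit and are not logical inputs. Section 7, which the proof does not need, corrects two statements in the 2023 version of [2].

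## 2. Markings

Give $X$ a path metric $d$ of diameter at most 1. A connected subset of $X$ contains the arc between any two of its points. In particular $[p,r]\subseteq[p,q]\cup[q,r]$. It follows that arcs, and hence the hulls $H_v(x)$, vary continuously in the Hausdorff metric. Define

$$f[p,q]=\max_{[p,q]}f.$$

This is continuous in $(f,p,q)$ and satisfies

$$f[p,r]\le\max(f[p,q],f[q,r]).\tag{1}$$

Two points $p,q$ lie in the same component of $\{f\le t\}$ exactly when $f[p,q]\le t$.

Let $h_{ij}$ be the height of the lowest common ancestor of leaves $i$ and $j$, so that $h_{ii}=h(i)$. Then $T$ is obtained from the rays $\{i\}\times[h_{ii},\infty)$ by identifying $(i,t)$ with $(j,t)$ for $t\ge h_{ij}$. Conversely, any symmetric matrix satisfying

$$h_{ik}\le\max(h_{ij},h_{jk}),\qquad h_{ii}<h_{ij}\quad(i\ne j)\tag{2}$$

defines a finite merge tree in this way: when the rays are glued one at a time, each new ray adds one edge. This description is standard; see [6].

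**Definition.** A tuple $x\in X^n$ *marks* $f\in C(X)$, with respect to $T$, if

$$f[x_i,x_j]=h_{ij}\quad\text{for all }i,j,\tag{M1}$$

$$f(p)=\min_i f[x_i,p]\quad\text{for all }p\in X.\tag{M2}$$

Condition (M1) includes $f(x_i)=h_{ii}$. Since $f[x_i,p]\ge f(p)$ always holds, (M2) says exactly that every component of every sublevel set contains some $x_i$. A related criterion, in terms of whole local minima, is [2, Proposition 15].

**Lemma 1.** *A tuple $x$ marks $f$ if and only if some isomorphism $T\to\mathrm{MT}(f)$ sends each leaf $i$ to $\langle x_i,h_{ii}\rangle$. Thus $F_T$ is the set of functions that have a marking. Every marking lies in $\mathrm{Conf}(X,T)$.*

*Proof.* Let $x$ mark $f$. The map $(i,t)\mapsto\langle x_i,t\rangle$ is well defined and injective by (M1), surjective by (M2), and continuous on each ray. Its inverse is induced by the map $\mathrm{epi}(f)\to T$ that sends $(p,t)$ to $(i,t)$ on the closed set $\{(p,t):f[x_i,p]\le t\}$. These $n$ closed sets cover $\mathrm{epi}(f)$, so the inverse is continuous.

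Conversely, identify $T$ with $\mathrm{MT}(f)$ by an isomorphism as in the statement. The path $t\mapsto\langle x_i,t\rangle$, for $t\ge f(x_i)$, rises strictly and passes through leaf $i$. It is therefore the $i$-th ray. Rays $i$ and $j$ meet exactly at the heights $t\ge h_{ij}$, which gives (M1). The rays cover $T$, which gives (M2).

Finally, (M1) gives $f\le h(v)$ on $H_v$. Suppose that $H_u$ meets $H_v$, and choose leaves $i\preceq u$ and $j\preceq v$. Then $H_u\cup H_v$ is connected, so $h_{ij}=f[x_i,x_j]\le\max(h(u),h(v))$. This is impossible for incomparable $u,v$, since the lowest common ancestor of $i$ and $j$ then lies strictly above both. ∎

## 3. Functions with a given marking

We construct a function with any prescribed marking, and a path between any two functions with the same marking. Since $X$ is compact, a formula that is jointly continuous in $p\in X$ and some parameters defines a continuous map from the parameters to $C(X)$.

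**Lemma 2.** *There is a continuous map $\mathrm{Conf}(X,T)\to F_T$, $x\mapsto g_x$, such that $x$ marks $g_x$.*

*Proof.* Let $\delta=\delta(x)>0$ be the least distance between the hulls of two incomparable nodes, with $\delta=1$ if $n=1$. Let $h_-$ and $h_+$ be the least and greatest node heights, and fix $L>2(h_+-h_-)$. Taking the minimum over all nodes, put

$$g_x(p)=\min_v\Big(h(v)+\frac{L}{\delta}\,d(p,H_v)\Big).$$

This is continuous in $(x,p)$. We have

$$\{g_x\le t\}=\bigcup_{h(v)\le t}N_v,$$

where $N_v$ is the closed neighborhood of $H_v$ of radius $\delta(t-h(v))/L$. Each $N_v$ is connected and contains some $x_i$. This proves (M2).

Now let $t\le h_+$. The radii are less than $\delta/2$, so $N_u\cap N_v=\emptyset$ for incomparable $u,v$. On the other hand, $N_u$ meets $N_v$ if $u\preceq v$. The components of $\{g_x\le t\}$ are therefore the sets $\bigcup_{v\preceq m}N_v$, where $m$ runs over the $\preceq$-maximal nodes of height at most $t$.

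Such a component contains $x_i$ if $i\preceq m$. Otherwise it does not, because $d(x_i,H_v)\ge\delta$ for all $v\preceq m$. Thus, for every $t\le h_+$,

$$g_x[x_i,x_j]\le t\iff h_{ij}\le t.$$

Since $h_{ij}\le h_+$, this proves (M1). ∎

**Lemma 3.** *If $x$ marks both $f$ and $g$, there is a path from $f$ to $g$ in $F_T$ that depends continuously on $(f,g,x)$.*

*Proof.* For $\psi\in C(X)$, define

$$R_x\psi(p)=\min_i\psi[x_i,p].$$

For $q\in[x_i,p]$ we have $\psi(q)\le R_x\psi(q)\le\psi[x_i,p]$. Maximizing over $q$ gives

$$(R_x\psi)[x_i,p]=\psi[x_i,p].$$

Hence $R_x\psi$ always satisfies (M2), and it satisfies (M1) whenever $\psi$ does.

Join $f$ to $\max(f,g)$, and then $\max(f,g)$ to $g$, by straight segments. These three functions satisfy (M1). Every function on the segments lies pointwise between two of them, so it satisfies (M1) as well. Apply $R_x$ to this path. The result consists of functions marked by $x$, and the endpoints $f$ and $g$ are unchanged by (M2). ∎

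The operator $R_x$ fills in every basin that contains no marked point. It is the flooding from markers used in mathematical morphology [3].

## 4. Proof of (A)

Assume that the leaf heights are distinct. For $f\in F_T$, the unique leaf of $\mathrm{MT}(f)$ at height $h_{ii}$ is a component $B_i(f)$ of $\{f\le h_{ii}\}$. By Lemma 1,

$$\{\text{markings of }f\}=B_1(f)\times\dots\times B_n(f).\tag{3}$$

In particular $f=h_{ii}$ on $B_i(f)$.

A marking cannot be chosen continuously in $f$ (see Section 7). Instead we choose a tuple $y(f)$ continuously, and flatten $f$ until $y(f)$ marks it. Fix a point $o\in X$ and a number $\varepsilon>0$ smaller than every gap between distinct node heights.

**The map $y$.** Let $x$ mark $f$. As $p$ runs along $[o,x_i]$ from $o$ to $x_i$, the quantity $f[p,x_i]$ decreases weakly to $h_{ii}$, while $h_{ii}+\varepsilon d(o,p)$ increases strictly from $h_{ii}$. So there is a unique point $y_i$ with

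$$y_i\in[o,x_i],\qquad f[y_i,x_i]=h_{ii}+\varepsilon d(o,y_i).\tag{4}$$

This point does not depend on $x$. Indeed, let $b$ be the point of $B_i(f)$ nearest to $o$. Then $[o,b]\subseteq[o,x_i]$, and $f[p,b]=f[p,x_i]$ for $p\in[o,b]$. So the solution of (4) for $b$ is also the solution for $x_i$.

We have defined a map $y:F_T\to X^n$. Conditions (M1), (M2) and (4) are closed conditions on $(f,x,y)$. Projecting away the compact variable $x$ shows that the graph of $y$ is closed. Since its target is compact, $y$ is continuous.

**Flattening.** Choose a continuous nondecreasing $\varphi:\mathbb R\to\mathbb R$ that equals $c$ on $[c,c+\varepsilon]$ for every node height $c$. For $s\in[0,1]$, put $\varphi_s=(1-s)\,\mathrm{id}+s\varphi$. (Monotone changes of values are also used in [7].)

Each $\varphi_s$ fixes the numbers $h_{ij}$ and commutes with maxima and minima. So a marking $x$ of $f$ also marks every $\varphi_s\circ f$. By (4), $(\varphi\circ f)[y_i,x_i]=h_{ii}$, which means that $y_i\in B_i(\varphi\circ f)$. Hence, by (3),

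$$y(f)\text{ marks }\varphi\circ f.\tag{5}$$

In particular $y$ maps $F_T$ into $\mathrm{Conf}(X,T)$, by Lemma 1.

**The homotopies.** We show that $y$ and $x\mapsto g_x$ are homotopy inverses.

The homotopy $\varphi_s\circ f$ joins $f$ to $\varphi\circ f$ in $F_T$. Both $\varphi\circ f$ and $g_{y(f)}$ are marked by $y(f)$, so Lemma 3 joins them, continuously in $f$.

In the other direction, both $x$ and $y(g_x)$ mark $\varphi\circ g_x$. Move each $x_i$ at constant speed along the arc to $y_i(g_x)$. This motion is continuous in $x$. By (3) it passes through markings of $\varphi\circ g_x$, so it stays in $\mathrm{Conf}(X,T)$. ∎

## 5. Proof of (B)

We need a classical fact about unconstrained configurations [1; 5, Lemma 7], and we include its proof.

**Lemma 4.** *Let $U\subseteq X$ be open and connected. Any $k$-tuple of distinct points of $U$ can be moved within $U$, without collisions, to a permutation of any other. If $U$ contains a branch point, no permutation is needed.*

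*Proof.* For the first claim it suffices to replace one point $p$ of a $k$-element set $S\subset U$ by a point $q\in U\setminus S$. Let $p=p_1,\dots,p_r$ be the points of $S$ on $[p,q]$, in order. Move $p_r$ to $q$, then $p_{r-1}$ to the former position of $p_r$, and so on.

For the second claim, choose a tripod in $U$ and put $k$ points on the arc formed by two of its legs. Given two consecutive points, slide all the points along the arc until the center lies strictly between those two. Park one of the two in the third leg, move the other into its place, and move the parked point into the place just vacated. Then slide back. This realizes every adjacent transposition, and hence every permutation. ∎

**Nonemptiness.** List the leaves of $T$ in depth-first order, so that the leaves below each node are consecutive. Distinct points placed in this order along an arc form an element of $\mathrm{Conf}(X,T)$. By choosing an arc through a given branch point, we can put any one prescribed coordinate at that branch point. Lemma 2 shows that $F_T$ is nonempty too.

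**Connectedness of $C=\mathrm{Conf}(X,T)$.** Suppose that $X$ has a branch point. We use induction on $n$. For $n=1$ we have $C=X$.

For $n>1$, let $w$ be a lowest merge point. Its children are leaves, say $1,\dots,k$, with $k\ge2$. Delete everything below $w$ to obtain a merge tree $T'$ with fewer leaves, one of which is $w$.

Write points of $X^n$ as $(a,z)\in X^k\times X^{n-k}$. Let $W\subseteq X^n$ be the open set on which $H_u\cap H_v=\emptyset$ for all incomparable nodes $u,v$ of $T$ other than $1,\dots,k$. A node incomparable with a leaf $i\le k$ is either another such leaf or is incomparable with $w$. Therefore

$$C=\{(a,z)\in W:a_1,\dots,a_k\text{ are distinct}\}.$$

The set

$$C'=\{(a,z)\in W:a_1=\dots=a_k\}$$

is a copy of $\mathrm{Conf}(X,T')$, so it is connected by induction.

Call a subset of $W$ a *box* if it has the form $U^k\times V$, with $U\subseteq X$ and $V\subseteq X^{n-k}$ nonempty, open and path-connected. The boxes cover $W$. To see this, let $(a,z)\in W$ and put $H=H_w(a,z)$. Replacing the $a_i$ by any points of $H$ can only shrink the hulls that appear in the definition of $W$. So the compact set $H^k\times\{z\}$ lies in $W$, and we may take $U$ and $V$ to be small metric neighborhoods of $H$ and $z$.

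Every box is connected and meets $C'$. Hence $W$ is connected, and any two boxes are linked by a finite chain of overlapping boxes.

Permutations of the first $k$ coordinates preserve $C$. Call two points of $C$ *equivalent* if a path in $C$ joins one to such a permutation of the other. By Lemma 4, the points of $C$ in any one box are equivalent. Two overlapping boxes share a point of $C$, because $C$ is dense in $W$. So all points of $C$ are equivalent.

By the construction under "Nonemptiness", some point of $C'$ has $a_1$ at a branch point. Take a box around it, and a point $x\in C$ in that box. By Lemma 4, $x$ is joined in $C$ to each of its permutations. Every point of $C$ is joined to one of these, and hence to $x$. So $C$ is path-connected.

**Connectedness of $F_T$.** Every $f\in F_T$ has a marking $x\in C$, and Lemma 3 joins $f$ to $g_x$. The set $\{g_x:x\in C\}$ is a continuous image of $C$, so it is path-connected. ∎

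## 6. Proof of (C)

Let $\mathrm{PH}(f)=D$. Given $t\in\mathbb R$, choose $s<t$ so that no bar has an endpoint in $[s,t)$, and consider

$$\iota_t:H_0(\{f\le s\})\to H_0(\{f\le t\}).$$

The interval decomposition shows that $\iota_t$ is injective unless $t$ is a right endpoint. It also shows that $\dim\operatorname{coker}\iota_t$ is at most the number of bars with left endpoint $t$.

Call a component of $\{f\le t\}$ on which $f\equiv t$ a *minimum at level $t$*. These components miss $\{f\le s\}$, so they are linearly independent in $\operatorname{coker}\iota_t$. Thus $f$ has $n\le|D|$ minima in total. Their levels are left endpoints of $D$, and are distinct if the left endpoints are distinct. Choose points $x_1,\dots,x_n$, one in each minimum.

Every component $\Omega$ of a sublevel set contains a minimum: take $p$ minimizing $f$ on the compact set $\Omega$, and then the component of $p$ in $\{f\le f(p)\}$. So (M2) holds. The numbers $h_{ij}:=f[x_i,x_j]$ satisfy (2), by (1) and because distinct minima are disjoint. They therefore define a finite merge tree $T$ with respect to which $x$ marks $f$. By Lemma 1, $f\in F_T$.

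For $i\ne j$ and $t=h_{ij}$, the endpoints $h_{ii},h_{jj}$ are less than $t$, and hence less than $s$. So $x_i$ and $x_j$ lie in different components of $\{f\le s\}$ but in the same component of $\{f\le t\}$. Thus $\iota_t$ is not injective, and $h_{ij}$ is a right endpoint. The matrix $(h_{ij})$ has size at most $|D|$ and all its entries are endpoints of $D$, so only finitely many trees arise. Every finite merge tree $T$ with barcode $D$ does arise, since $\emptyset\ne F_T\subseteq\mathrm{PH}^{-1}(D)$.

Finally, each $F_T$ is closed in $C(X)$. By Lemma 1, it is the projection, along the compact factor $X^n$, of the closed set defined by (M1) and (M2). So $\mathrm{PH}^{-1}(D)$ is a finite disjoint union of closed sets $F_T$, each of which is therefore also open in it. The remaining assertions follow from (A) and (B). ∎

## 7. Two remarks on the 2023 version of [2]

**Local minima do not vary continuously.** Step 3 of the proof of [2, Theorem 17] asserts that $f\mapsto B_i(f)$ is continuous in the Hausdorff metric. On $X=[0,1]$, however, the functions $f_s(p)=\max(sp,s(p-1))$ all have the same merge tree. Their minimum is $\{0\}$ for $s>0$, all of $X$ for $s=0$, and $\{1\}$ for $s<0$. So neither the minimum nor any choice of a point in it is continuous. Equations (4) and (5) avoid this difficulty.

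**The separation constant needs a third term.** Let $\delta_L$ and $\delta_R$ be the least gaps between distinct left endpoints and between distinct right endpoints of $D$. Corollary 32 of [2] asserts that different components are at distance at least $\min(\delta_L,\delta_R)$.

For a counterexample, take the piecewise linear functions with values

$$(0,6,4,8,5,5,2)\quad\text{and}\quad(0,5,5,8,4,6,2)$$

at seven successive points spanning an arc. Extend them to $X$ by the nearest-point retraction onto that arc. Both have barcode $\{[0,\infty),[2,8),[4,6)\}$, and their merge trees differ. Their distance is 1, whereas $\delta_L=\delta_R=2$.

Markings give a correct bound. Let $\ell$ be the least length of a bounded bar, and read empty minima as $\infty$. The constant below also appears, for strictly nested barcodes and interleaving distances, in [9, Theorem F].

**Proposition 5.** *If $f,g\in C(X)$ have the same finite barcode and $\eta=\|f-g\|_\infty<\min(\delta_L,\delta_R,\ell/2)$, then $\mathrm{MT}(f)\cong\mathrm{MT}(g)$.*

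*Proof.* Take markings $x,x'$ of $f,g$, with matrices $h,h'$, as in Section 6. Diagonal entries are left endpoints, and off-diagonal entries are right endpoints.

We use the elder rule [4]: after ordering the leaves by height and breaking ties arbitrarily, each leaf starts one bar, which ends when its ray first meets the ray of an earlier leaf. Hence $h$ and $h'$ have the same size, and $h_{ij}\ge\max(h_{ii},h_{jj})+\ell$ for $i\ne j$.

By (M2), choose $\sigma(i)$ with $g[x'_{\sigma(i)},x_i]=g(x_i)$. If $\sigma(i)=\sigma(j)$, then (1) gives $g[x_i,x_j]\le\max(g(x_i),g(x_j))$. So $h_{ij}\le\max(h_{ii},h_{jj})+2\eta$, which forces $i=j$. Thus $\sigma$ is a permutation. By (1) again,

$$h'_{\sigma(i)\sigma(j)}\le g[x_i,x_j]\le h_{ij}+\eta.$$

Since $\eta<\min(\delta_L,\delta_R)$, we get $h'_{\sigma(i)\sigma(j)}\le h_{ij}$ for all $i,j$. Exchanging $f$ and $g$ shows that the entries of $h$ and $h'$ have the same sum. So all these inequalities are equalities, and the trees are isomorphic. ∎
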